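\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thm-int}{Theorem}

\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\def\rJ{{\mathrm J}}
\def\rK{{\mathrm K}}
\def\KU{{\mathrm{KU}}}
\def\ku{{\mathrm{ku}}}
\def\Br{{\mathrm{Br}}}
\def\CH{{\mathrm{CH}}}
\def\Pic{{\mathrm{Pic}}}
\def\Tor{{\mathrm{Tor}}}
\def\Hom{{\mathrm{Hom}}}
\def\pr{{\mathrm{pr}}}
\def\pt{{\mathrm{pt}}}
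\def\cl{{\mathrm{cl}}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}

\begin{document}
\title[K-theory of linear quotients]{K-theory of linear quotients\\ at the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the higher Brauer invariants of a quotient of a linear
representation vanish, and we bound its torsion order in terms of the dimension
of any stably birational variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex linear algebraic group, for instance a finite group, and
$V$ a representation of $G$. Noether's problem asks whether the field $\C(V)^G$
is rational. Recall three obstructions to stable rationality of a smooth
projective unirational variety $X$:
\begin{itemize}
\item the Brauer group $\Br(X)$ \cite{am}, which gave the first counterexamples
to Noether's problem over $\C$ \cite{saltman}, \cite{bog};
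\item unramified cohomology in higher degrees, which gave further
counterexamples \cite{peyre};
\item the {\em torsion order} $\Tor(X)$, i.e., the order of the difference
between the generic point and a constant point in $\CH_0(X_{\C(X)})$
\cite{kahn}, \cite{cl}. It annihilates the preceding invariants, and it equals
$1$ precisely when $X$ is universally $\CH_0$-trivial.
\end{itemize}

Ershov \cite{ershov} has recently added an obstruction built from connective
topological K-theory. For a prime $p$, his {\em higher Brauer invariant} is
$$
\rJ_p(X):=\mathrm{Im}\Big(\ku^4(X;\Q_p/\Z_p)\ra
\varinjlim_{U}\,\ku^4(U;\Q_p/\Z_p)\Big),
$$
where $U$ runs over the dense Zariski open subsets of $X$. This is a stable
birational invariant. For $p\ge \dim(X)$ it is the sum of the images of the
groups $\rH^{2j}(X;\Q_p/\Z_p)$, $j\ge 2$, in the cohomology of $\C(X)$, and for
every $p$ it is nonzero on some unirational varieties with trivial Brauer group
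\cite[Theorems 1.1 and 1.2]{ershov}. In \cite[Section 12]{ershov} he poses the
problem of finding a finite $p$-group whose quotient $V/G$ has a nonzero higher
Brauer invariant.

There is no such group, and the reason for this also restricts the three
classical obstructions. We prove:

\begin{thm-int}
Let $V$ be a representation of a complex linear algebraic group $G$. Let $X$ be
a smooth projective variety of dimension $n\ge 1$ whose function field is stably
isomorphic to $\C(V)^G$. Then
\begin{enumerate}
\item $\rJ_p(X)=0$ for every prime $p$;
\item $\Tor(X)$ divides $(n-1)!$;
\item every prime divisor of $\Tor(X)$ is at most $n-2$.
\end{enumerate}
In particular, if $n\le 3$ then $X$ is universally $\CH_0$-trivial.
\end{thm-int}

The action is not assumed to be generically free, and $X$ may have much smaller
dimension than $V/G$. Thus no field of invariants of a linear action is stably
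isomorphic to the function field of an Artin--Mumford threefold. In contrast,
there are groups of order $64$ whose quotients are stably birational to a
fourfold with Brauer group $\Z/2$ \cite{chkk}. So $4$ is exactly the smallest
dimension in which a linear quotient has a stable model with nontrivial torsion
order.

The proof starts from the surjectivity of $\rK_0(Y)\ra\rK_0(Y_F)$, for
$F=\C(V)^G$ and every smooth projective $Y$. For generically free actions this
follows quickly from Thomason's equivariant K-theory \cite{thomason}. The
analogous property of Chow groups was studied by Totaro \cite{totaro}, who showed
that it fails when $F$ has a nontrivial unramified Brauer group. In K-theory it
always holds, and it yields a decomposition of the diagonal to which we apply the
method of Bloch and Srinivas \cite{bs}. Birational invariants arising from the
comparison of algebraic and topological K-theory were considered earlier by
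Addington and Elmanto \cite{ae}. The two topological lemmas that we need are due
to Ershov or adapted from his arguments.

The following questions are not answered here:
\begin{itemize}
\item For odd $p$, is there an $X$ as in the theorem with $n=p+2$ and
$p\mid\Tor(X)$?
\item Is every threefold as in the theorem stably rational?
\item Can $\rJ_p$ distinguish two varieties whose ordinary cohomology groups have
isomorphic images at the generic point? This is also asked in \cite{ershov}.
\end{itemize}

Section~\ref{sect:linear} treats algebraic K-theory over fields of invariants,
and Section~\ref{sect:generic} topological K-theory at the generic point. In
Section~\ref{sect:main} we prove the theorem, in a slightly more general form, up
to a statement about zero-cycles which is established in
Section~\ref{sect:cycles}. Section~\ref{sect:examples} contains examples.

\section{Linear quotients}
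\label{sect:linear}

Varieties are irreducible and defined over $\C$, unless stated otherwise. We
write $\rK_0$ for the Grothendieck group of coherent sheaves and $\rK_0^G$ for its
equivariant version. On a regular quasi-projective scheme, $\rK_0$ is also the
Grothendieck group of vector bundles. If $F$ is a function field and $Y$ a smooth
projective variety, then
$$
\rK_0(Y_F)=\varinjlim_U\,\rK_0(U\times Y),
$$
where $U$ runs over the dense open subsets of a smooth model of $F$. The
transition maps are surjective.

\begin{defn}
A field $F$ is {\em linear} if $F\simeq\C(V)^G$ for a finite-dimensional
representation $V$ of a linear algebraic group $G$.

A smooth projective variety $X$ is a {\em retract} of a function field $F$ if
there are a smooth model $W$ of $F$, a dense open subset $X^\circ\subset X$, and
morphisms
$$
X^\circ\stackrel{i}{\lra}W\stackrel{r}{\lra}X
$$
whose composition is the inclusion.
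\end{defn}

If $F$ is linear then so is $F(t)$. Hence a variety $X$ whose function field is
stably isomorphic to a linear field is a retract of a linear field: let $W$ be
$X\times\A^m$, with $m$ large, let $r$ be the projection and $i$ a constant
section. A retract of a linear field is unirational, and therefore simply
connected \cite{serre}.

\begin{defn}
A function field $F$ has {\em property} (K) if the homomorphism
$$
\rK_0(Y)\ra\rK_0(Y_F)
$$
is surjective for every smooth projective variety $Y$.
\end{defn}

Equivalently, if $U$ is a smooth model of $F$, then every class in
$\rK_0(U\times Y)$ becomes a pullback from $Y$ after $U$ is shrunk.

\begin{lemm}
\label{lemm:filtration}
Let $H$ be a linear algebraic group over an algebraically closed field of
characteristic zero, with unipotent radical $R$. Let $H$ act trivially on a
variety $Y$ over this field, and let $\cM$ be an $H$-equivariant coherent sheaf on
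$Y$.
\begin{enumerate}
\item $\cM$ has a canonical finite filtration such that $R$ acts trivially on
the successive quotients.
\item If $R$ acts trivially on $\cM$, then $\cM$ is a finite direct sum of sheaves
$S\otimes\cF$, where $S$ is an irreducible representation of $H$ and $\cF$ a
coherent sheaf with trivial action.
\end{enumerate}
The functor $\cM\mapsto\cM^H$ is exact on sheaves with trivial action of $R$.
\end{lemm}

\begin{proof}
The sections of $\cM$ over an affine open subset form a rational $H$-module.
Thus the equivariant subsheaf $\cM^R$ is nonzero if $\cM$ is. Repeating this with
$\cM/\cM^R$ gives an ascending chain of coherent subsheaves, which must reach
$\cM$. The group $H/R$ is linearly reductive. This gives the exactness and the
decomposition
$$
\cM=\bigoplus_S S\otimes\Hom_H(S,\cM)
$$
in (2), which has finitely many nonzero terms since $\cM$ is coherent.
\end{proof}

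\begin{prop}
\label{prop:linear}
Linear fields have property {\rm (K)}.
\end{prop}

\begin{proof}
Let $F=\C(V)^G$. By Rosenlicht's theorem \cite{rosenlicht}, there are a
$G$-stable dense open subset $V^\circ\subset V$, a smooth model $U$ of $F$, and a
smooth invariant surjection $V^\circ\ra U$ whose geometric fibers are orbits. Let
$Z$ be the generic fiber. It is a smooth $F$-scheme with
$$
Z_{\bar F}\simeq G_{\bar F}/H
$$
for some closed subgroup $H$. Let $Y$ be a smooth projective variety with trivial
$G$-action, and let
$$
\pi:Z\times Y=Z\times_FY_F\ra Y_F
$$
be the projection.

Consider the pullbacks
$$
\rK_0^G(Y)\ra\rK_0^G(V\times Y)\ra\rK_0^G(V^\circ\times Y)\ra\rK_0^G(Z\times Y).
$$
The first is bijective by homotopy invariance, and the second is surjective by
localization \cite{thomason}. The third is surjective as well: an equivariant
coherent sheaf on $Z\times Y$ spreads out over a dense open subset of $U$, and
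localization applies again. By Lemma~\ref{lemm:filtration}, the group
$\rK_0^G(Z\times Y)$ is therefore generated by the classes
\begin{equation}
\label{eqn:generators}
(S\otimes\cO_Z)\boxtimes\cF,
\end{equation}
with $S$ a representation of $G$ and $\cF$ a coherent sheaf on $Y$.

We now construct a left inverse $\mu$ of $\pi^*$. Over $\bar F$, a
$G$-equivariant coherent sheaf on $Z\times Y$ is the same as an $H$-equivariant
coherent sheaf on $Y_{\bar F}$. Call it {\em semisimple} if the unipotent radical
of $H$ acts trivially. This condition does not depend on the base point of
$Z_{\bar F}$, and neither does the filtration in Lemma~\ref{lemm:filtration}. That
filtration is thus Galois-stable and descends to $F$. Semisimple sheaves are closed
under equivariant subsheaves, quotients and finite direct sums. By d\'evissage
\cite[\S5]{quillen}, their Grothendieck group is $\rK_0^G(Z\times Y)$.

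The functor
$$
\cM\mapsto(\pi_*\cM)^G
$$
commutes with the base change from $F$ to $\bar F$, where it becomes the functor
of $H$-invariants. Hence it takes values in coherent sheaves on $Y_F$ and is exact
on semisimple sheaves. We obtain a homomorphism
$$
\mu:\rK_0^G(Z\times Y)\ra\rK_0(Y_F),\qquad \mu\circ\pi^*=\mathrm{id}.
$$
In particular, $\mu$ is surjective.

Finally, filter the equivariant bundle $S\otimes\cO_Z$ on $Z$ so that the
quotients $\cE_j$ are semisimple. Then $\mu$ sends the class
\eqref{eqn:generators} to
$$
\Big(\sum_j\dim_F\rH^0(Z,\cE_j)^G\Big)\cdot[\cF_F],
$$
which comes from $\rK_0(Y)$.
\end{proof}

To pass to retracts we use specialization.

\begin{lemm}
\label{lemm:special}
Let $\cO$ be a regular local $\C$-algebra, with fraction field $F$ and residue
field $\kappa$, and let $Y$ be a smooth projective variety. A class in
$\rK_0(Y_{\cO})$ which vanishes in $\rK_0(Y_F)$ also vanishes in
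$\rK_0(Y_\kappa)$.
\end{lemm}

\begin{proof}
Suppose first that $\cO$ is a discrete valuation ring, and let $\iota$ be the
inclusion of the closed fiber. The class lies in the image of $\iota_*$, and
$\iota^*\iota_*=0$ because the normal bundle is trivial. In general, choose a
regular parameter $t$. The previous case, applied to $\cO_{(t)}$, shows that the
class vanishes over the fraction field of $\cO/t$. Now use induction on the
dimension.
\end{proof}

\begin{prop}
\label{prop:retract}
If $X$ is a retract of a field $F$ with property {\rm (K)}, then $\C(X)$ has
property {\rm (K)}.
\end{prop}

\begin{proof}
We may replace $W$ by $r^{-1}(X^\circ)$. Extend a given class in
$\rK_0(Y_{\C(X)})$ to a class $\xi\in\rK_0(X^\circ\times Y)$. There is a
$\gamma\in\rK_0(Y)$ such that
$$
(r\times\mathrm{id})^*\xi-\pr_Y^*\gamma\in\rK_0(W\times Y)
$$
vanishes over $F$. By Lemma~\ref{lemm:special}, it vanishes over the residue field
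of $i(\eta)$, where $\eta$ is the generic point of $X$. Pulling back along $i$
gives $\xi=\gamma$ in $\rK_0(Y_{\C(X)})$.
\end{proof}

Property (K) has the following consequence for cycles.

\begin{lemm}
\label{lemm:chow}
Let $F$ have property {\rm (K)}. Let $Y$ be a smooth projective variety and
$T\subset Y_F$ a closed integral subscheme of codimension $c\ge1$. Spread $T$ out
over a model $U$ of $F$, and let $T_u\subset Y$ be the fiber over a general point
$u\in U(\C)$. Then
$$
[\cO_T]=[\cO_{T_u}]\ \text{ in }\rK_0(Y_F),\qquad
(c-1)!\,([T]-[T_u])=0\ \text{ in }\CH^c(Y_F).
$$
\end{lemm}

\begin{proof}
After shrinking $U$, the family is flat over $U$, and the class of its structure
sheaf is the pullback of some $\gamma\in\rK_0(Y)$. Restricting to $u$ gives
$\gamma=[\cO_{T_u}]$. For the second equality apply the $c$-th Chern class. By the
Riemann--Roch theorem without denominators \cite[Section 15.3]{fulton}, it sends
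the structure sheaf of a subscheme of pure codimension $c$ to
$(-1)^{c-1}(c-1)!$ times its cycle class.
\end{proof}

\section{Generic K-theory}
\label{sect:generic}

Let $\KU$ and $\ku$ denote periodic and connective complex K-theory. The
coefficient group $A$ is $\Z/m$ or $\Q_p/\Z_p$. For a function field $F$ and
$E=\KU$ or $\ku$, put
$$
E^j_\eta(F;A):=\varinjlim_U\,E^j(U(\C);A),
$$
the limit over the dense open subsets of a smooth model of $F$. For singular
cohomology the corresponding limit is the Galois cohomology $\rH^j(F;A)$. We
trivialize all Tate twists.

The Atiyah--Hirzebruch spectral sequences of the spaces $U(\C)$ have a limit
\begin{equation}
\label{eqn:ahss}
E_2^{a,b}=\rH^a(F;E^b(\pt;A))\ \Rightarrow\ E^{a+b}_\eta(F;A).
\end{equation}
The filtration on the abutment is finite, since the dimension of $U(\C)$ is fixed.
We have $\KU^b(\pt;A)=A$ for even $b$ and $\ku^b(\pt;A)=A$ for even $b\le0$. The
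other coefficient groups vanish.

We say that $w\in\KU^s(U;A)$ has {\em leading term} $u\in\rH^s(U;A)$ if $w$ lies
in the $s$-th step of the skeletal filtration and is represented by $u$ in
$E_\infty^{s,0}$.

The next lemma is contained in \cite[Lemma 2.1]{ershov}. We recall the argument.

\begin{lemm}
\label{lemm:collapse}
The spectral sequence \eqref{eqn:ahss} degenerates at $E_2$. Consequently:
\begin{enumerate}
\item the map $\ku^j_\eta(F;A)\ra\KU^j_\eta(F;A)$ is injective;
\item if $w\in\KU^s(U;A)$ has leading term $u$ and vanishes in
$\KU^s_\eta(F;A)$, then $u$ vanishes in $\rH^s(F;A)$.
\end{enumerate}
\end{lemm}

\begin{proof}
It suffices to treat $A=\Z/m$. By the norm residue theorem \cite{voevodsky}, the
group $\rH^a(F;\Z/m)$ is generated by symbols $(f_1,\ldots,f_a)$. On an open subset
$U$ where the $f_i$ are units, such a symbol is the pullback of a generator of
$\rH^a(S^a;\Z/m)$ along
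$$
U(\C)\ra(\C^\times)^a\ra(S^1)^a\ra S^a.
$$
The spectral sequence of a sphere degenerates. By naturality, all differentials in
\eqref{eqn:ahss} vanish. The map in (1) is then injective on the graded pieces,
and (2) is immediate.
\end{proof}

The following extends the argument given for fourfolds in
\cite[Proposition 4.3]{ershov}.

\begin{lemm}
\label{lemm:lift}
Let $Y$ be a smooth projective variety of dimension $n\le p+s/2$. Then every class
in $\rH^s(Y;\Q_p/\Z_p)$ is the leading term of a class in $\KU^s(Y;\Q_p/\Z_p)$.
\end{lemm}

\begin{proof}
Put $A=\Q_p/\Z_p$. The $p$-localization of $\KU$ is a sum of shifts of a spectrum
whose homotopy is concentrated in degrees divisible by $2p-2$ \cite{adams}. Hence
$d_r=0$ for $r<2p-1$ in the Atiyah--Hirzebruch spectral sequence of $Y$. Since
$s+2p-1\ge2n-1$, it suffices to show that no nonzero differential ends in degree
$2n$ or $2n-1$.

The Gysin map of a point identifies $\KU^*(\pt;A)$ with $\rH^{2n}(Y;\KU^*(\pt;A))$
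and maps it onto the last step of the skeletal filtration. Composed with
integration over $Y$, it is the identity. So no nonzero differential ends in degree
$2n$.

For degree $2n-1$ we argue by induction on $r$. We may assume that $E_r=E_2$ in
degrees $2n-1$ and $2n$. Let $d_r(u)$ have degree $2n-1$, and let
$z\in\rH^1(Y;\Z)$. The class $z$ is pulled back from a circle, so it is a permanent
cycle in the spectral sequence for $\KU$. The spectral sequence with coefficients
in $A$ is a module over this one, and
$$
z\cdot d_r(u)=\pm d_r(z\cdot u)=0.
$$
By Poincar\'e duality and divisibility of $A$,
$$
\rH^{2n-1}(Y;A)=\rH_1(Y;\Z)\otimes A=\Hom(\rH^1(Y;\Z),A).
$$
Thus $d_r(u)=0$.
\end{proof}

\section{Main theorem}
\label{sect:main}

\begin{thm}
\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\ge1$ which is a retract of a
linear field, and let $F=\C(X)$. Then:
\begin{enumerate}
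\item the map $\ku^j(X;A)\ra\ku^j_\eta(F;A)$ is zero for all $j>0$; in particular,
$\rJ_p(X)=0$ for all $p$;
\item $\Tor(X)$ divides $(n-1)!$;
\item if $p\ge n-1$, then $p$ does not divide $\Tor(X)$.
\end{enumerate}
\end{thm}

This contains the theorem of the introduction. We first draw the topological
consequences of property (K).

\begin{prop}
\label{prop:constant}
Let $F$ have property {\rm (K)}, and let $f:U\ra Y$ be a morphism from a smooth
model of $F$ to a smooth projective variety. If $w\in\KU^j(Y;A)$ restricts to zero
on a point, then $f^*w=0$ in $\KU^j_\eta(F;A)$.
\end{prop}

\begin{proof}
Extend $f$ to a morphism $\bar U\ra Y$ from a smooth projective model of $F$. Let
$\Gamma\subset\bar U\times Y$ be its graph. The topological class of $\cO_\Gamma$
is the Gysin image of $1\in\KU^0(\Gamma)$ \cite{ah}. By the projection formula,
$$
f^*w=\pr_{1*}\big([\cO_\Gamma]\cdot\pr_2^*w\big).
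$$
By property (K), after shrinking $U$ the restriction of $[\cO_\Gamma]$ to
$U\times Y$ equals $\pr_2^*\gamma$ for some $\gamma\in\rK_0(Y)$. The Gysin map
$\pr_{1*}$ commutes with base change. Therefore
$$
(f^*w)|_U=\pr_{1*}\pr_2^*(\gamma\cdot w)
$$
is the pullback of the class $\int_Y\gamma\cdot w\in\KU^j(\pt;A)$. Restriction to a
point of $U$ shows that this class is zero.
\end{proof}

\begin{coro}
\label{coro:small}
Let $F$ and $f:U\ra Y$ be as in Proposition~\ref{prop:constant}. If $s>0$ and
$\dim(Y)\le p+s/2$, then
$$
f^*:\rH^s(Y;\Q_p/\Z_p)\ra\rH^s(F;\Q_p/\Z_p)
$$
is zero. In particular, if $\dim(Y)\le p+1$, then $f^*$ maps the $p$-primary part
of $\Br(Y)$ to zero in $\Br(F)$.
\end{coro}

\begin{proof}
By Lemma~\ref{lemm:lift}, a class $u\in\rH^s(Y;\Q_p/\Z_p)$ is the leading term of
some $w$. Since $s>0$, this $w$ restricts to zero on a point. By
Proposition~\ref{prop:constant}, $f^*w$ vanishes at the generic point. By
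Lemma~\ref{lemm:collapse}(2), so does $f^*u$. For the last claim take $s=2$; the
group $\rH^2(Y;\Q_p/\Z_p)$ surjects onto the $p$-primary part of $\Br(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The field $F$ has property (K), by Propositions~\ref{prop:linear} and
\ref{prop:retract}.

(1) Let $w\in\ku^j(X;A)$ with $j>0$. It restricts to zero on a point, because
$\ku^j(\pt;A)=0$. Apply Proposition~\ref{prop:constant} to the identity map of $X$
and to the image of $w$ in $\KU^j(X;A)$. We find that $w$ vanishes in
$\KU^j_\eta(F;A)$. By Lemma~\ref{lemm:collapse}(1), it vanishes in
$\ku^j_\eta(F;A)$.

(2) Let $\eta\in X(F)$ be the generic point, and let $x\in X(\C)$ be general. Put
$$
\delta:=[\eta]-[x]\in\CH_0(X_F).
$$
The order of $\delta$ is $\Tor(X)$. Lemma~\ref{lemm:chow}, with $T=\{\eta\}$, shows
that $(n-1)!\,\delta=0$ and that
\begin{equation}
\label{eqn:kernel}
\delta\in\mathrm{Ker}\big(\CH_0(X_F)\ra\rK_0(X_F)\big).
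\end{equation}

(3) Assume that $n\le p+1$. The group $\Br(X)$ embeds in $\Br(F)$, so
Corollary~\ref{coro:small} gives $\Br(X)[p]=0$. Moreover, $X$ is simply connected
and $\delta$ has finite order. By Proposition~\ref{prop:kernel} below, the kernel
in \eqref{eqn:kernel} is annihilated by an integer prime to $p$.
\end{proof}

\section{Zero-cycles}
\label{sect:cycles}

In this section $X$ is a simply connected smooth projective variety of dimension
$n$, and $F=\C(X)$. We assume that
\begin{itemize}
\item $N\delta=0$ for some integer $N>0$, with $\delta=[\eta]-[x]$ as above;
\item $\Br(X)[p]=0$.
\end{itemize}
The second assumption implies that
\begin{equation}
\label{eqn:brauer}
\rH^2(X;\Z/p)=\Pic(X)/p,\qquad \rH^3(X;\Z_p)\ \text{ is torsion-free}.
\end{equation}

For a field $L\supset\C$, the $\rK$-cohomology group $\rH^1(X_L,\cK_2)$ is the
motivic cohomology group $\rH^3(X_L,\Z(2))$. Let
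$$
Q(L):=\mathrm{Coker}\big(\Pic(X)\otimes L^\times\ra\rH^1(X_L,\cK_2)\big).
$$
There are compatible cycle maps
$$
\cl_m:\rH^1(X_L,\cK_2)/p^m\ra\rH^3_{et}(X_L,\Z/p^m).
$$
They are injective, by the Merkurjev--Suslin theorem (see \cite[\S3]{ct}). The next
lemma is of the type studied by Colliot-Th\'el\`ene and Raskind \cite{ctr}.

\begin{lemm}
\label{lemm:k2}
The group $Q(F)$ is annihilated by an integer prime to $p$.
\end{lemm}

\begin{proof}
We first show that $N\cdot Q(L)=0$ for every $L$, following \cite{bs}. Since
$N\delta=0$, we have
$$
N[\Delta]=N[X\times x]+\sum_jn_j[Z_j]\quad\text{ in }\CH^n(X\times X),
$$
where each $Z_j$ projects onto a subvariety $T_j$ of the first factor, of
codimension $c_j\ge1$. Let a correspondence $\Gamma$ act on $\rH^3(X_L,\Z(2))$ by
$$
a\mapsto\pr_{1*}(\Gamma\cdot\pr_2^*a).
$$
The cycle $X\times x$ acts by zero, because $\rH^3(L,\Z(2))=0$. Let $\tilde T_j$ be
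a resolution of $T_j$. The cycle $Z_j$ lifts to $\tilde T_j\times X$, so its action
factors through the pushforward from
$$
\rH^{3-2c_j}(\tilde T_{j,L},\Z(2-c_j)).
$$
This group is zero for $c_j\ge2$. For $c_j=1$ it is $L^\times$, and its image is
$[T_j]\otimes L^\times$. Hence $N\cdot Q(L)=0$.

It remains to show that $Q(F)=p\,Q(F)$. Let $a\in\rH^1(X_F,\cK_2)$. Since
$\rH^1(X;\Z/p)=0$, the K\"unneth formula gives
$$
\rH^3_{et}(X_F,\Z/p)=\rH^3(F;\Z/p)\oplus
\big(\rH^1(F;\Z/p)\otimes\rH^2(X;\Z/p)\big)\oplus\rH^3(X;\Z/p).
$$
We examine the three components of $\cl_1(a)$.

The first is the class of the restriction of $a$ to the point $x$, and is zero.

By \eqref{eqn:brauer}, the second equals $\cl_1(b)$ for some
$b\in\Pic(X)\otimes F^\times$.

The third is the reduction modulo $p$ of the class
$$
\lambda:=\varprojlim_m\,\cl_m(a_{\bar F})\in\rH^3(X;\Z_p).
$$
The element $Na_{\bar F}$ comes from the divisible group
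$\Pic(X)\otimes\bar F^\times$, so $N\lambda=0$. By \eqref{eqn:brauer}, $\lambda=0$.

Thus $\cl_1(a-b)=0$, and $a-b$ is divisible by $p$.
\end{proof}

\begin{prop}
\label{prop:kernel}
If $n\le p+1$, then the kernel of $\CH_0(X_F)\ra\rK_0(X_F)$ is annihilated by an
integer prime to $p$.
\end{prop}

\begin{proof}
Consider the Brown--Gersten--Quillen spectral sequence \cite[\S7]{quillen}
$$
E_2^{a,b}=\rH^a(X_F,\cK_{-b})\ \Rightarrow\ \rK_{-a-b}(X_F).
$$
We have $E_2^{n,-n}=\CH_0(X_F)$ and $E_\infty^{n,-n}\subset\rK_0(X_F)$. So the
kernel has a filtration whose quotients are the images of the differentials
$$
d_r:E_r^{n-r,-n+r-1}\ra E_r^{n,-n},\qquad 2\le r\le n.
$$
We show that each image is annihilated by an integer prime to $p$.

For $r=n$, the source is contained in $\rH^0(X_F,\cK_1)=F^\times$. These classes
come from $\rK_1(X_F)$, so $d_n=0$.

For $r=n-1$, the source is a subgroup of $\rH^1(X_F,\cK_2)$. A class
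$[D]\otimes t$, with $D$ a prime divisor on $X$ and $t\in F^\times$, is represented
by the automorphism $t$ of $\cO_{D_F}$, so it is a permanent cycle. The image of
$d_{n-1}$ is therefore a subquotient of $Q(F)$, and Lemma~\ref{lemm:k2} applies.

For $2\le r\le n-2$ we use Adams operations. They act on the spectral sequence, and
$\psi^m$ is multiplication by $m^a$ on $E_r^{a,-a}$ and by $m^{a+1}$ on
$E_r^{a,-a-1}$ (see \cite{soule}, \cite{merkurjev}). It follows that
$$
m^{n-r+1}(m^{r-1}-1)\,d_r=0.
$$
Here $1\le r-1\le p-2$. If $m$ is a primitive root modulo $p$, the integer in front
of $d_r$ is prime to $p$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}
\label{sect:examples}

\begin{exam}
An Artin--Mumford threefold is unirational and has a nonzero Brauer class of order
$2$ \cite{am}. By Theorem~\ref{thm:main}, it is not a retract of a linear field.
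By Corollary~\ref{coro:small}, more is true: for every $G$ and $V$, and every
rational map from a model of $\C(V)^G$ to this threefold, the pullback of the Brauer
class is trivial.

The theorem also applies to threefolds with trivial Brauer group. A threefold which
is not universally $\CH_0$-trivial, such as those in \cite{voisin}, is never a
retract of a linear field.
\end{exam}

\begin{exam}
Let $G$ be a group of order $64$ with nontrivial Bogomolov multiplier, and $V$ a
faithful representation. By \cite{chkk} (see also \cite{hoshi}), the field
$\C(V)^G$ is stably isomorphic to a field of transcendence degree $4$, with
unramified Brauer group $\Z/2$. For a smooth projective model $X$ of the latter,
$\Tor(X)$ is even. So the bound in Theorem~\ref{thm:main}(3) is attained for $p=2$,
and no variety of smaller dimension is stably birational to $V/G$.
\end{exam}

\begin{exam}
Let $G$ be any linear algebraic group acting on $V$. The field
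$$
\C(\P(V))^G=\C(V)^{G\times\mathbb G_m}
$$
is linear. Hence, if the rational quotient $\P(V)/G$ has dimension at most $3$,
its smooth projective models are universally $\CH_0$-trivial, whatever the generic
stabilizer may be. In particular, their unramified cohomology with constant
coefficients vanishes in all positive degrees.
\end{exam}

\begin{exam}
For every prime $p$, Ershov constructs unirational varieties $X$ with $\Br(X)=0$
and $\rJ_p(X)\ne0$; for $p=2$ there are sixfolds among them
\cite[Theorem 1.2]{ershov}. None of these is a retract of a linear field.
\end{exam}

\end{document}
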